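\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}
\title{The infinite families of regular quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A positive-definite integral quadratic form is regular if it satisfies the local-global principle for integers. M.~Kim listed the minimal regular diagonal forms of rank at least 4 over $\z$, which fill infinite families attached to the primes 2, 3 and 5. We treat arbitrary forms over arbitrary totally real fields. In even degree the corresponding list is finite, and in odd degree its ranks are bounded. Over $\z$, infinite families exist exactly at the primes up to 17, and 23 is the only other prime at which a local obstruction can occur. We classify, up to finitely many new forms, the regular forms that are obstructed at a single prime.
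\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a totally real number field with ring of integers $\fo$, and let
$$
f(x_1,\dots,x_k)=\sum_{1\le i\le j\le k}a_{ij}x_ix_j\qquad(a_{ij}\in\fo)
$$
be a totally positive-definite quadratic form. Following Dickson \cite{D}, one calls $f$ {\it regular} if it represents every totally positive integer that it represents modulo all nonzero ideals. Over $\z$ there are at most 913 primitive regular ternary forms \cite{JKS}. Chan and Icaza \cite{CI} proved that over each $F$ there are finitely many up to scaling. In rank 4, Earnest \cite{E} found infinitely many over $\z$.

A regular form is {\it new} if no proper subform has the same values. A regular diagonal form is {\it minimal} if deleting any one of its terms loses a value. M.~Kim \cite{K}, extending unpublished work of B.M.~Kim, listed the minimal regular diagonal forms of rank at least 4 over $\z$. They have rank 4 or 5 and are universal over $\z_p$ for $p>5$. All but finitely many of them lie in infinite families attached to 2, 3 and 5.

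Less is known without the diagonal hypothesis. Over $\z$, Chan, Earnest and Oh \cite{CEO} showed that the primes of local obstruction and the ternary sections are bounded. Kim and Oh \cite{KO} showed that the rank of a new regular form is bounded, without giving a bound. Over a general $F$, Kala and Park \cite{KP} recently proved that a regular lattice of rank at least 4 has a sublattice representing exactly the totally positive elements of an ideal.

In this article we remove the diagonal hypothesis and let the field vary. All forms below are taken up to scaling and have rank at least 4.

Our first result (Theorem \ref{thmfield}) is that the infinite families depend on the parity of the degree. If $[F:\q]$ is even, there are only finitely many new regular forms and finitely many minimal regular diagonal forms, in all ranks together. If $[F:\q]$ is odd, all but finitely many new regular forms lie in finitely many families, each attached to one prime, and their rank is bounded. Such families do occur in degrees 1, 3 and 5.

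Over $\z$ we obtain sharp statements. The primes at which a primitive regular form can fail to be locally universal are exactly
$$
2,\ 3,\ 5,\ 7,\ 11,\ 13,\ 17,\ 23,
$$
and infinite families exist exactly at the first seven (Theorem \ref{thmprimes}). The forms obstructed at a single prime include both quinary families of \cite{K}. We classify them, apart from finitely many new forms, by a table of 28 ternary forms with at most five test numbers each. All but finitely many of the new ones have rank 4 or 5, and this is best possible (Theorem \ref{thmz}).

These results fall short of a complete list of regular forms. We do not enumerate the finite sets of exceptions, and we do not determine all fields of odd degree that have an infinite family. The bound 5 is not proved for forms obstructed at several primes.

We use the language of lattices, as in \cite{OM}. Put $g=[F:\q]$, and write $\N$ for the absolute norm. ``Prime'' means finite prime. Every $\fo$-lattice $L$ is positive-definite and satisfies $Q(L)\subseteq\fo$, but it need not be free or classically integral. We write $Q(x)=B(x,x)$ and $L^\#=\{y\in FL:2B(y,L)\subseteq\fo\}$. The ideal generated by $Q(L)$ is $\fn L$. Fix integral representatives of the narrow ideal classes, taking $\z$ when $F=\q$. We call $L$ {\it normalized} if $\fn L$ is one of them. Every lattice is similar to a normalized one.

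The following standard facts are used freely.
\begin{enumerate}[(a)]
\item Finitely many vectors with prescribed values have only finitely many possible Gram matrices, by the Cauchy--Schwarz inequality.
\item Nonempty open conditions in $\fo_\fq$ at finitely many primes $\fq$ are satisfied by some totally positive integer.
\item A space over $F_\fq$ is universal if it is isotropic or has dimension at least 4. An anisotropic ternary space represents all square classes except that of the negative of its determinant. We call the elements of this class {\it missing}.
\item By Hilbert reciprocity, the number of primes at which a positive-definite ternary space is anisotropic is congruent to $g$ modulo 2.
\end{enumerate}
Fact (d) was applied to universal ternary lattices in \cite{EK}.

\section{Minimalities and conductors of regular lattices}

Let $L$ have rank at least 4. By (c), there is a largest ideal $\fc(L)$ such that $\fc(L)_\fq\subseteq Q(L_\fq)$ for every prime $\fq$. We call it the {\it conductor} of $L$. Over $\z$ we identify it with its positive generator.

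Chan and Oh \cite[Section 5]{CO} proved that every set $S$ of totally positive integers has a finite {\it criterion set} $S_0\subseteq S$: a lattice that represents $S_0$ represents $S$. Their lattices are classically integral, so we apply their theorem to $2S$.

\begin{lem}\label{lemfinite}
Up to isometry, there are only finitely many new regular lattices, and finitely many minimal regular diagonal lattices, of rank at least $4$ with a given conductor. Every regular lattice contains a new one with the same values.
\end{lem}

\begin{proof}
The set $Q(L_\fq)$ lies between $\fc(L)_\fq$ and $\fo_\fq$ and is stable under squares of units. Hence, for $L$ regular with given conductor, there are finitely many possibilities for $S=Q(L)-\{0\}$. Choose $x_\alpha\in L$ with $Q(x_\alpha)=\alpha$ for each $\alpha\in S_0$.

If $L$ is new, it is generated by the $x_\alpha$, and (a) applies. If $L=\langle a_1,\dots,a_k\rangle$ is minimal, each coordinate is nonzero in some $x_\alpha$. Taking traces bounds $k$, and taking norms bounds $\N a_i$. This leaves finitely many $a_i$ up to squares of units.

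Finally, $L$ has only finitely many sublattices of the form $\sum\fo x_\alpha$. One that is minimal under inclusion is new.
\end{proof}

The next lemma is a version of Watson's transformation \cite{W}; compare \cite{CI,KP}. Put
$$
L(\fa)=\{x\in L:Q(x)\in\fa\},\qquad L_\fq(j)=\{x\in L_\fq:\ord_\fq Q(x)\ge j\}.
$$

\begin{lem}\label{lemwatson}
If $j\le\ord_\fq\fc(L)$, then $L_\fq(j)$ is a lattice. Consequently $L(\fa)$ is a lattice for every divisor $\fa$ of $\fc(L)$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j\le0$ being trivial. Let $\pi$ be a uniformizer, and scale the form on $M=L_\fq(j-1)$ by $\pi^{1-j}$. Then $Q(M)\subsetneq\fo_\fq$. Suppose that $x,y\in M$, that $Q(x)\in\fq$, and that $2B(x,y)$ is a unit. For every $\alpha\in\fo_\fq$ the polynomial $Q(tx+y)-\alpha$ then has a simple root modulo $\fq$, so $\alpha\in Q(M)$. This is impossible. Thus $Q(x)\in\fq$ implies $2B(x,M)\subseteq\fq$, and such vectors $x$ form a module.
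\end{proof}

\begin{lem}\label{lemodd}
Let $L$ be regular of rank at least $4$, and let $\fp$ be a nondyadic prime dividing $\fc(L)(\fn L)^{-1}$. For some divisor $\fa$ of $\fc(L)$, the lattice $M=L(\fa)$ has one of the following properties.
\begin{enumerate}[(i)]
\item It represents all totally positive elements of $\fa$ in one square class of generators of $\fa_\fp$, and $(2B(x,y))^2\equiv4Q(x)Q(y)\pmod{\fp\fa^2}$ for all $x,y\in M$.
\item It represents all totally positive elements of $\fa-\fp\fa$, and $\det(2B(x_i,x_j))\in\fp^2\fa^3$ for all $x_1,x_2,x_3\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $e=\ord_\fp\fc(L)$. Let $j$ be the largest integer less than $e$ that is the order of a value of $L_\fp$, and put $\fa=\fp^{j-e}\fc(L)$. By regularity, $M$ represents every totally positive element of $\fa\cap Q(L_\fp)$.

Since $Q(M_\fp)\ne\fa_\fp$, the leading Jordan component of $M_\fp$ is anisotropic, of rank 1 or 2. Rank 1 gives (i). In rank 2 all elements of order $j$ are represented, so $j\ne e-1$. Then no value has order $j+1$, and $M_\fp$ has no $\fp\fa$-modular component. This gives (ii).
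\end{proof}

\begin{lem}\label{lemthree}
Let $\Omega$ be the set of totally positive integers satisfying given nonempty open conditions at finitely many primes. Then $\Omega$ has a finite subset that is represented by no lattice of rank at most $2$.
\end{lem}

\begin{proof}
Take $\alpha,\beta\in\Omega$ with $\alpha\beta$ not a square. Vectors with these values span one of finitely many binary spaces. Each of these spaces is anisotropic, and so not universal, at infinitely many primes. By (b) it omits an element of $\Omega$. Adjoin these elements to $\{\alpha,\beta\}$.
\end{proof}

\begin{lem}\label{lembounded}
Only finitely many primes divide the conductor of some normalized regular $\fo$-lattice of rank at least $4$.
\end{lem}

\begin{proof}
Let $\fp$ be such a prime, with $q=\N\fp$ large. Take $M$ as in Lemma \ref{lemodd}, and scale it so that $\fa$ is one of the fixed representatives. Implied constants depend only on $F$. The size of an element means the largest absolute value of its conjugates.

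In case (ii), Lemma \ref{lemthree} gives three independent vectors of $M$ whose Gram matrix lies in a fixed finite set. Its determinant is divisible by $\fp$, so $q$ is bounded.

In case (i), let $\chi$ be the quadratic character modulo $\fp$. There is a sign $\epsilon$ such that $M$ represents all totally positive $\alpha\in\fa$ with $\chi(\alpha)=\epsilon$. Choose a set $X$ of more than $\sqrt q$ totally positive elements of $\fa$, each of size $O(q^{1/(2g)})$. Their sums and nonzero differences have norm less than $q$, so they lie outside $\fp$. The Cauchy--Schwarz inequality gives the familiar bound
$$
\Big|\sum_{\xi,\xi'\in X}\chi(\xi+\xi')\Big|\le\sqrt q\,|X|<|X|^2 .
$$
Hence some $x\in M$ has a value $\alpha$ of size $O(q^{1/(2g)})$ with $\chi(\alpha)=\epsilon$.

By Minkowski's theorem, $\fp\fa$ contains $\gamma\fo$ for some $\gamma\ne0$ of size $O(q^{1/g})$. So every class of $\fa/\fp\fa$ contains a totally positive $\beta$ of size $O(q^{1/g})$. For each of the $(q-1)/2$ classes with $\chi(\beta)=\epsilon$, take $y\in M$ with $Q(y)=\beta$. The integer $2B(x,y)$ has size $O(q^{3/(4g)})$, and it determines $\beta$ modulo $\fp$. Thus $(q-1)/2=O(q^{3/4})$, and $q$ is bounded.
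\end{proof}

Over $\z$ the same argument can be made exact.

\begin{lem}\label{lem23}
If a prime $p>17$ divides the conductor of a normalized regular $\z$-lattice of rank at least $4$, then $p=23$.
\end{lem}

\begin{proof}
Take $M$ as in Lemma \ref{lemodd}, scaled so that $\fa=\z$. In case (ii), vectors with values 1 and 2 span $x^2+y^2$, $x^2+xy+2y^2$ or $x^2+2y^2$. Each of these omits 3 or 5 over $\q$. We obtain three vectors with $0<\frac12\det(2B(x_i,x_j))\le40<p^2$, a contradiction.

In case (i), for any positive integers $a,n$ with $\left(\frac ap\right)=\left(\frac np\right)=\epsilon$ there is an integer $t>0$ such that
\begin{equation}\label{eqt}
t^2\le4an,\qquad t^2\equiv4an\pmod p.
\end{equation}
Take $a$ least. The $(p-1)/2$ choices of $n<p$ give distinct values $t\le2\sqrt{a(p-1)}$. Hence $p\le16a+1$, which forces $\epsilon=-1$.

The least quadratic nonresidue satisfies $a(a-1)<p$, so $a\le17$ and $p\le273$. If $a\ge7$, then $p\equiv\pm1,\pm49\pmod{120}$. Thus $p\in\{71,191,239,241\}$, and $a=7$ in each case. The inequality $p\le16a+1$ now leaves only 23 and the following primes, for which \eqref{eqt} fails at the indicated pair:
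$$
\begin{array}{c|cccc}
p&19,\,29&31,\,41&47,\,73&71\\ \hline
(a,n)&(2,3)&(3,6)&(5,10)&(7,11)
\end{array}
$$
This proves the lemma.
\end{proof}

\begin{exam}\label{ex23}
Let
$$
f=5x^2+7y^2+10z^2+14w^2+5xy+4xz+2yz-2xw-yw-10zw.
$$
The leading minors of the matrix of $2f$ are $10$, $115$, $2116$ and $48668$, so $f$ is positive-definite. Also $f\equiv5(x+12y+5z+9w)^2\pmod{23}$. Besides $5,7,10,14,20$, it takes the values $11,15,17,19,21,22$ at $w=0$ and
$$
(x,y,z)=(1,0,-1),\ (0,1,-1),\ (1,1,0),\ (1,0,1),\ (1,1,-1),\ (2,0,-1).
$$
These are all the nonresidues modulo 23. Therefore $f\perp\langle23,23,23,23\rangle$ represents exactly the nonresidues and the multiples of 23. It is regular, with conductor 23.
\end{exam}

\section{Ternary sections of regular lattices}

A {\it ternary section} of $L$ is a ternary sublattice $T$ with $T=L\cap FT$. For $x\in L$ we write $x=x_T+x^\perp$, where $x_T\in FT$ and $B(x^\perp,T)=0$. Over $\z$ the next lemma is \cite[Corollary 3.2]{CEO}.

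\begin{lem}\label{lemsection}
There is a finite set $\mathcal T$ of ternary lattices such that every normalized regular lattice of rank at least $4$ has a ternary section isometric to a member of $\mathcal T$.
\end{lem}

\begin{proof}
At each of the primes $\fq$ of Lemma \ref{lembounded}, $L_\fq$ represents one of the finitely many square classes of generators of $\fn L_\fq$. So $Q(L)$ contains one of finitely many sets $\Omega$ as in Lemma \ref{lemthree}. By (a), $L$ contains one of finitely many ternary lattices $T_0$. The section $L\cap FT_0$ lies between $T_0$ and $T_0^\#$.
\end{proof}

\begin{prop}\label{propsection}
Let $L$ be a normalized regular lattice of rank at least $4$ with a ternary section $T\in\mathcal T$. If $\N\fc(L)$ is sufficiently large in terms of $F$, then the following hold.
\begin{enumerate}[(i)]
\item $T$ is regular, and it is anisotropic at exactly one prime $\fp$.
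\item $Q(L_\fq)=Q(T_\fq)$ for $\fq\ne\fp$. In particular, the part of $\fc(L)$ prime to $\fp$ is bounded.
\item With $e=\ord_\fp\fc(L)$, we have $Q(L_\fp)=Q(T_\fp)\cup\fp^e\fo_\fp$. The missing elements have order congruent to $e+1$ modulo $2$.
\item $\ord_\fp Q(x^\perp)\ge e-O(1)$ for all $x\in L$.
\end{enumerate}
\end{prop}

\begin{proof}
We may fix $T$. Let $\alpha$ be a fixed totally positive integer outside $Q(T)$. If $Q(x)=\alpha$ with $x\in L$, then $T+\fo x$ is one of finitely many quaternary lattices, and $\fc(L)$ divides its conductor. So, once $\N\fc(L)$ is large, $\alpha$ is not even locally represented by $L$. In particular, $T$ is regular.

Let $P$ be the finite set of primes with $Q(T_\fq)\ne\fo_\fq$. Let $A\subseteq P$ consist of those at which $T$ is anisotropic. Choose $\kappa\ge1$ such that, for each $\fq\in P$, $T_\fq$ represents every element of order at least $\kappa$ that is not missing.

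Consider the finitely many classes $\gamma(\fo_\fq^\times)^2$ with $\fq\in P$, $0\le\ord_\fq\gamma\le\kappa$ and $\gamma\notin Q(T_\fq)$. Each contains a totally positive integer that $T$ represents at all other primes. By the first paragraph, $L_\fq$ represents none of these classes. Hence $Q(L_\fq)=Q(T_\fq)$ for $\fq\notin A$. For $\fp\in A$, the set $Q(L_\fp)-Q(T_\fp)$ consists of all missing elements from some order $e_\fp+1>\kappa$ onward. It follows that $e_\fp=\ord_\fp\fc(L)$, and that (iii) holds for every $\fp\in A$.

Fix a positive integer $m$ with $mT^\#\subseteq T$. Then $mx^\perp\in L$ for all $x\in L$. Let $x\notin T$ and $\fp\in A$. Write $Q(mx^\perp)=\xi^2\delta$, where $\xi\in\fo_\fp$ and $\delta$ is one of finitely many representatives of square classes, of order 0 or 1. Then $L_\fp$ contains the quaternary lattice $\xi(T_\fp\perp\langle\delta\rangle)$, so $e_\fp\le2\ord_\fp\xi+O(1)$. This proves (iv) for every $\fp\in A$. Since $Q(mx^\perp)$ is a nonzero integer, we obtain
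\begin{equation}\label{eqlower}
\N Q(x)\ge\N Q(x^\perp)\gg\prod_{\fp\in A}\N\fp^{e_\fp}\qquad(x\in L-T).
\end{equation}

Now fix $\fp\in A$, and let $\varpi$ generate a positive power of $\fp$. Fix a totally positive integer $\alpha_0$ that is missing at $\fp$ and lies in $Q(T_\fq)$ for all $\fq\ne\fp$. Take the least $r\ge0$ such that $\alpha=\alpha_0\varpi^{2r}\in\fp^{e_\fp}$. Then $\alpha\in Q(L)-Q(T)$ and $\N\alpha\ll\N\fp^{e_\fp}$. By \eqref{eqlower}, $e_{\fp'}$ is bounded for every $\fp'\in A-\{\fp\}$.

If $|A|\ge2$, this bounds every $e_\fp$, and hence $\fc(L)$. The conductor is also bounded if $A$ is empty. Therefore $|A|=1$.
\end{proof}

For the rest of this section let $F=\q$. We write $[a,b,c,r,s,t]$ for the lattice with form $ax^2+by^2+cz^2+ryz+sxz+txy$. Its discriminant is $d=\frac12\det(2B)$, and its missing class at an anisotropic prime $p$ is $-d(\q_p^\times)^2$.

A ternary $\z$-lattice $J$ that is anisotropic at $p$ will be called a {\it $p$-core} if it has the following three properties:
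\begin{itemize}
\item $J_p=\{x\in\q_pJ:Q(x)\in\z_p\}$;
\item the missing elements at $p$ have odd order;
\item $J$ represents every positive integer that is not missing at $p$.
\end{itemize}
In Proposition \ref{propsection}, with $c=\fc(L)$ large, {\it the lattice $T\cap L(c)$ scaled by $1/c$ is a $p$-core}. Indeed, since $T_p$ is anisotropic, it contains all vectors of $\q_pT$ whose value has large order. The other two properties follow from (i)--(iii).

A $p$-core represents all of $\z_q$ for $q\ne p$. Its localization $J_p$ is the orthogonal sum of an unramified norm form and $\langle p\varepsilon\rangle$, with $\varepsilon$ a unit, so $\ord_pd=1$. Cores are among the ADC forms of Clark and Jagy \cite{CJ}. We find them directly by escalation, as in \cite{BH}. Let $H$ denote the binary lattice with form $xy$.

\begin{table}[ht]
\caption{The cores and their test numbers}\label{table}
\small
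\begin{tabular}{|c|l|l|}
\hline
$p$&$J$&test numbers\\ \hline
2&$[1,1,1,1,1,1]$, $[1,2,3,2,1,0]$&14, 30, 110\\
2&$[1,1,2,0,0,1]$, $[1,2,3,0,1,0]$&10, 26, 42, 58\\
2&$[1,1,3,1,1,0]$&6, 22\\
2&$[1,1,5,1,1,1]$, $[1,3,3,1,1,1]$, $[1,3,5,3,1,1]$&2, 34, 290\\ \hline
3&$[1,1,1,0,0,1]$, $[1,2,2,1,1,1]$, $[1,2,3,0,0,1]^\dag$, $\langle1,1,3\rangle^*$&6, 15, 42\\
3&$[1,1,2,1,1,0]$, $[1,1,4,0,1,0]$, $[1,2,4,2,0,1]$,&3, 21, 30, 93\\
&\quad$[1,2,5,1,1,1]$, $\langle1,1,6\rangle^*$&\\ \hline
5&$[1,1,2,1,1,1]$, $[1,2,3,1,0,1]$, $[1,2,3,2,0,0]^*$&5, 30, 145\\
5&$[1,2,2,2,0,1]$, $[1,2,2,1,0,0]^\dag$, $\langle1,2,5\rangle^*$&10, 15, 35, 110, 290\\ \hline
7&$[1,1,2,0,1,0]$&21, 35, 42\\
7&$[1,2,3,1,1,0]$&7, 14, 203\\ \hline
11&$[1,1,3,0,1,0]^\dag$&22, 110\\ \hline
13&$[1,2,2,1,0,1]$&13\\ \hline
17&$[1,2,3,2,0,1]^\dag$&17, 34\\ \hline
\end{tabular}
\end{table}

All lattices in Table \ref{table} are known unconditionally to be regular \cite{JKS}. Those not marked $\dag$ have class number one (see \cite{JKS,LK}). The last column is explained in Section 5.

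\begin{lem}\label{lemcores}
The cores are the $28$ lattices in Table \ref{table}. Those not marked $*$ satisfy $J_q\simeq H\perp\langle-d\rangle$ for all $q\ne p$.
\end{lem}

\begin{proof}
Let $J$ be a $p$-core. Suppose that it contains the norm form $N_D$ of the quadratic field of discriminant $-D$, where $D\in\{4,7,8,11\}$. Since $N_D$ is maximal, $J=N_D+\z z$ for some $z$. The component of $z$ orthogonal to $N_D$ has value $d/D$. The other component lies in $N_D^\#$, which is $N_D$ scaled by $1/D$.

Thus $-d$ is a norm modulo $D$. The pair $(D,d)$ determines $J$, because a coset in $N_D^\#/N_D$ is determined up to an isometry of $N_D$ by its value modulo 1. Moreover,
\begin{equation}\label{eqnorm}
n\in Q(J)\ \Longrightarrow\ Dn-dx^2\in Q(N_D)\ \text{ for some }x\in\z.
\end{equation}
If an odd inert prime divides $d$ to an odd power, then that prime is $p$. For $D\in\{4,7,8\}$, $p$ is otherwise the prime dividing $D$.

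Assume first that 2 is not missing. Then vectors with values 1 and 2 span $N_D$ with $D\in\{4,7,8\}$. Apply \eqref{eqnorm} with $n=3,3,5$ respectively. If this $n$ is missing, that is, $d\equiv6\pmod9$ with $p=3$, or $d\equiv\pm5\pmod{25}$ with $p=5$, use $n=6,5,7$ instead. We get $d\le Dn$. Together with $\ord_pd=1$, this leaves the following values of $d$:
\begin{align*}
D=4:\quad&2,3,6,7,10,11,12,15,24;\\
D=7:\quad&3,5,6,7,10,12,13,14_{5},17,19_{10},20,21,24,33;\\
D=8:\quad&2,5,6,7,10,13,14_{5},15,18,20,21,22,23_{23},26_{5},28_{10},29_{87},\\
&30_{7},31_{31},34_{10},37_{185},38_{14},39_{23},40,45_{10},55_{15}.
\end{align*}
A subscript is an integer $n$ that is not missing and violates \eqref{eqnorm}. The entries with subscripts are therefore excluded.

If 2 is missing, then $p=2$ and $d\equiv14\pmod{16}$. Vectors with values 1 and 3 span a binary lattice of discriminant $-3$, $-12$ or $-11$. The first two omit 5 over $\q$, which gives $d\le60$. The third omits 6, which gives $d\le66$. The pair $(D,d)=(11,62)$ violates \eqref{eqnorm} at $n=26$. Hence $d\in\{14,30,46\}$.

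For odd $q$, a ternary lattice representing all of $\z_q$ is split by $H$. An isotropic $J_2$ is split by $H$ if $4\nmid d$ or $D=7$. This covers all cases except $(D,d)=(4,12),(4,24),(8,20),(8,40)$, which are the lattices marked $*$. In every other case the genus is determined by $p$ and $d$. The pairs $(4,11),(8,15),(7,17),(7,21)$ give the lattices marked $\dag$, and the rest give the twenty unmarked one-class genera.

Conversely, the listed lattices have the required local properties and are regular, so they are cores.
\end{proof}

\section{New regular lattices over totally real fields}

The use of criterion sets after rescaling in the proof of (ii) below follows the idea of \cite{KO}.

\begin{thm}\label{thmfield}
Let $F$ be a totally real number field. Consider $\fo$-lattices of rank at least $4$, up to similarity.
\begin{enumerate}[(i)]
\item If $[F:\q]$ is even, there are only finitely many new regular lattices and only finitely many minimal regular diagonal lattices.
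\item If $[F:\q]$ is odd, there are finitely many triples $(T,M,\varpi)$ such that all but finitely many new regular lattices have the form $T+\varpi^rM$ with $r\ge1$. Here $T\subset M$ is a regular ternary lattice that is anisotropic at exactly one prime, and $\varpi$ generates a power of that prime.
\end{enumerate}
In particular, the rank of a new regular lattice is bounded in terms of $F$.
\end{thm}

\begin{proof}
We may assume that all lattices are normalized. In even degree, Proposition \ref{propsection}(i) contradicts (d). The conductors are therefore bounded, and Lemma \ref{lemfinite} gives (i).

For (ii), Lemma \ref{lemfinite} allows us to assume that the new regular lattice $L$ has large conductor. Take $T$, $\fp$ and $e$ as in Proposition \ref{propsection}. Fix $\varpi$ with $\varpi\fo=\fp^h$, where $h\ge1$, and put $r=\lfloor e/(2h)\rfloor$.

By Lemma \ref{lemwatson}, $M'=\varpi^{-r}L(\fp^{2hr})$ is a lattice. It contains $T$, and $Q(M')\subseteq\fo$. Its nonzero values are the totally positive integers $\alpha$ such that $\alpha\in Q(T_\fq)$ for all $\fq\ne\fp$, and either $\alpha$ is not missing or $\ord_\fp\alpha\ge e-2hr$. For given $T$ there are at most $2h$ such sets.

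Let $M\subseteq M'$ be generated by $T$ and one vector for each element of a fixed criterion set of this set. Then $Q(M)=Q(M')$, and by (a) there are finitely many pairs $(T,M)$ up to isometry. The sublattice $\varpi^rM$ of $L$ represents $Q(L)\cap\fp^{2hr}$. By Proposition \ref{propsection}, $T$ represents all other values of $L$. Since $L$ is new, $L=T+\varpi^rM$.
\end{proof}

Call $\fp$ a {\it limit prime} if $\ord_\fp\fc(L)$ is unbounded as $L$ runs over the normalized regular lattices of rank at least 4.

\begin{prop}\label{proplimit}
There are infinitely many similarity classes of new regular lattices of rank at least $4$ if and only if $F$ has a limit prime.

A nondyadic prime $\fp$ is a limit prime if and only if there are an ideal $\fa$ and a ternary lattice $J$, anisotropic at $\fp$, whose nonzero values are exactly the totally positive elements of $\fa$ that are not missing at $\fp$.
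\end{prop}

\begin{proof}
Infinitely many new lattices give a limit prime, by Lemma \ref{lemfinite} and Proposition \ref{propsection}. Conversely, if there is a limit prime, then $g$ is odd. A regular lattice of rank at least 4 contains a new one with the same values. By (d) this sublattice also has rank at least 4, and it has the same norm and conductor. This proves the first assertion.

If $\fp$ is a limit prime, take $\fa=\fc(L)$ and $J=T\cap L(\fa)$ in Proposition \ref{propsection}. Conversely, let $J$ and $\fa$ be given, and let $\varpi$ generate a positive power of $\fp$. Let $U$ be the diagonal lattice whose coefficients form a criterion set for the totally positive elements of $\fa$.

The lattice $J\perp\varpi^rU$ represents $Q(J)$ and all totally positive elements of $\varpi^{2r}\fa$. A missing element outside $\varpi^{2r}\fa_\fp$ stays in its square class when an element of that ideal is subtracted, since $\fp$ is nondyadic. So it is not represented at $\fp$. Hence $J\perp\varpi^rU$ is regular. The order of its conductor at $\fp$ tends to infinity with $r$, while its norm lies between $\fn J$ and $\fa$.
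\end{proof}

\begin{exam}
Suppose that a totally definite quaternion algebra over $F$ is ramified at just one finite prime $\fp\nmid2$, and that all its maximal orders are conjugate. Let $J$ be the set of elements of trace zero in a maximal order, with the reduced norm. If $\alpha\in\fo$ is totally positive and $-\alpha$ is not a square in $F_\fp$, then $\sqrt{-\alpha}$ lies in some maximal order. So $J$ represents $\alpha$, and $\fp$ is a limit prime.

By the tables of \cite{KV}, this happens for the cubic field of discriminant 49 with $\N\fp=7,13,29,43$. It also happens for the quintic field of discriminant 24217 with $\N\fp=5$.
\end{exam}

\begin{thm}\label{thmprimes}
A prime $p$ satisfies $Q(L_p)\ne\z_p$ for some normalized regular $\z$-lattice $L$ of rank at least $4$ if and only if $p\le17$ or $p=23$. It is a limit prime of $\q$ if and only if $p\le17$.
\end{thm}

\begin{proof}
A limit prime has a core, so it is at most 17 by Lemma \ref{lemcores}. The odd primes up to 17 are limit primes by Table \ref{table} and Proposition \ref{proplimit}. So is 2, because the lattices $\langle1,1,1,2^r\rangle$ are regular \cite{K}. The first assertion now follows from Lemma \ref{lem23} and Example \ref{ex23}.
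\end{proof}

\section{New regular $\z$-lattices of prime power conductor}

This section uses the 290-theorem of Bhargava and Hanke \cite{BH}. It states that a $\z$-lattice represents all positive integers if it represents
\begin{gather*}
1,2,3,5,6,7,10,13,14,15,17,19,21,22,23,26,\\
29,30,31,34,35,37,42,58,93,110,145,203,290.
\end{gather*}
The {\it test numbers} of a $p$-core are the missing members of this list. They appear in Table \ref{table}, and each has order 1 at $p$. A lattice containing a core is universal if and only if it represents the test numbers of that core.

\begin{lem}\label{lemcoset}
Let $J$ be an unmarked $p$-core in Table \ref{table}, and let $y\in J^\#\cap J_p$. Then $y+J$ represents every positive $\rho\in Q(y)+\z$ that is not missing.
\end{lem}

\begin{proof}
The coset $y+J_q$ represents $\rho$ for every prime $q$. For $q\ne p$ this holds because $H$ splits $J_q$, and for $q=p$ it follows from the definition of a core.

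Choose $x\in\q J$ with $Q(x)=\rho$. By Witt's theorem there are $\sigma_q\in O(\q_qJ)$, almost all trivial, such that $x\in\sigma_q(y+J_q)$. Since $J$ has class number one, after applying a rational isometry we may assume that $\sigma_qJ_q=J_q$ for all $q$.

For $q\ne p$, the group $J_q^\#/J_q\simeq\z_q/2d\z_q$ has a generator of value $-1/(4d)$. Hence $\sigma_q$ acts on it by a scalar $a$ with $a^2\equiv1\pmod{4d\z_q}$, that is, by $\pm1$. The sign matters only when $q$ divides $d/p$.

There is at most one such $q$, except for $J=[1,3,3,1,1,1]$, where $d=30$. In that case the reflection in $(0,1,-1)$, a vector of value 5, preserves $J$ and acts by $-1$ at 5 and by $1$ at 3. So in all cases an isometry of $J$ carries $x$ into $y+J$.
\end{proof}

\begin{prop}\label{propone}
Let $J$ be a $p$-core with least test number $n_1$, and let $K=J+\z u$ be a lattice with $Q(u)=n_1$. Put $y=u_J$ and $\delta=Q(u^\perp)$. Assume that $y\in J_p$, and that $\delta\in4\z_2$ if $p=2$. Then $K$ omits at most one test number. It omits none if $p=2$ or $13$.
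\end{prop}

\begin{proof}
We have $y\in J^\#$ and $0<\delta\le n_1$. Since $n_1-\delta=Q(y)$ is not missing, $\ord_p\delta\in\{0,1\}$ for odd $p$, and $\ord_2\delta\in\{2,3\}$ for $p=2$. If $my\in J$, then $K$ contains $J\perp\langle m^2\delta\rangle$.

We need the following observation. Let $p\in\{3,5\}$, let $n$ be a test number, and let $\ord_p\eta\in\{0,1\}$. Then
\begin{equation}\label{eqtwo}
n-\eta\ \text{ and }\ n-4\eta\ \text{ are not both missing.}
\end{equation}
This is clear if $\ord_p\eta=0$, so let $\ord_p\eta=1$. For $p=5$, one of $1-\eta/n$ and $1-4\eta/n$ is a nonresidue. For $p=3$, the number $n-\eta$ can be missing only if its order is at least 3, and then $n-4\eta$ has order 2.

For $p\ge11$ the proposition is immediate from Table \ref{table}. We divide the other cores into four batches.

\smallskip\noindent({\bf Batch 1}) $J$ is unmarked. By Lemma \ref{lemcoset}, $K$ represents $n$ whenever $n-\delta x^2$ is positive and not missing for some integer $x$.

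If $p=2$, then $1-\delta/n\equiv3,5,7\pmod8$. So $x=1$ works for every test number $n>n_1$. The same choice works if $p$ is odd and $\delta$ is a unit at $p$. Assume from now on that $p$ is odd and $\ord_p\delta=1$.

For $p=3,5$, \eqref{eqtwo} gives all test numbers greater than $4n_1$. At most one number remains, except when $n_1=10$, where 15 and 35 remain. In that case $\delta/15\equiv-\delta/35\pmod5$, so one of $1-\delta/15$ and $1-\delta/35$ is a nonresidue.

For $p=7$ and $n_1=7$, one of the numbers $1-\delta x^2/203$ with $x=1,2,3$ is a nonresidue. Hence 203 is represented.

For $p=7$ and $n_1=21$, we have $2y\in J$. So $4(35-\delta)$ and $4(42-\delta)$ are positive integers less than $7^3$. If both were missing, then $5-\delta/7$ and $6-\delta/7$ would be consecutive nonresidues modulo 7. This forces $\ord_7\delta\ge2$, a contradiction.

\smallskip\noindent({\bf Batch 2}) $J=[1,2,3,2,0,0]$, $\langle1,1,3\rangle$ or $\langle1,1,6\rangle$. In the first two cases $2y\in J$. For the first, $4\delta\le20$, and \eqref{eqtwo} gives 145. For the second, $4\delta\le24$ and $42-4\delta$ is not missing, so 42 is represented.

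For the third, $4y\in J$ and $16\delta\le48$. Then $93-16\delta$ is not missing, so 93 is represented. Let $v$ be the basis vector of value 6. We have $2B(u,v)=3s$ with $|s|\le2$. If $s=\pm1$, then $Q(u-2sv)=21$. If $s$ is even, then $2y\in J$ and $21-4\delta$ is not missing. Thus only 30 can be omitted.

\smallskip\noindent({\bf Batch 3}) $J=[1,2,3,0,0,1]=N_7\perp\z v$, where $Q(v)=3$. We may assume that $2B(u,v)=3s$ with $s\in\{0,1,2\}$. If $s=1$, then $Q(u+3v)=42$. If $s=2$, then $Q(u+v)=15$.

Let $s=0$. Then $m=7Q(y)<42$ is a norm from $\q(\sqrt{-7})$. The coset $u+N_7$ represents $6+(m'-m)/7$ for every norm $m'\equiv m\pmod7$. The integer $m+63$ is a norm unless $m\in\{2,7,22,28,32\}$. For these five values $m+42$ is a norm, except for $m=28$, where $m+168=14^2$. So $K$ represents $15=6+9$, or $15=6+6+3$, or $42=6+24+12$.

\smallskip\noindent({\bf Batch 4}) $J=\langle1,2,5\rangle$ or $[1,2,2,1,0,0]$. Let $v=(0,0,1)$ or $(0,1,1)$ respectively, so that $Q(v)=5$. Since $y\in J_5$, we may assume that $2B(u,v)=5s$ with $s\in\{0,1,2\}$. The binary lattice $\z u+\z v$ represents
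$$
15,\,110\ \ (s=0),\qquad 35,\,110,\,290\ \ (s=1),\qquad 290\ \ (s=2).
$$
This settles $s=1$.

Otherwise $u'=u-\frac s2v$ is orthogonal to $v$. Its value is 10 if $s=0$, and 5 if $s=2$. Let $k$ be the least value of $Q$ on $u'+(J\cap v^\perp)$, so that $1\le k\le Q(u')$. Note that $J\perp\langle\Delta\rangle$ represents 35 and 110 whenever $0<\Delta<20$.

Let $J=\langle1,2,5\rangle$. Then $m=Q(4u'_J)$ is a value of $\langle1,2\rangle$, so it is prime to 5 or divisible by 25. Also $K$ contains $J\perp\langle16\delta\rangle$, and $16\delta=16Q(u')-m$. If $s=0$, then $290-16\delta=130+m$ is not missing, and we are done. If $s=2$, then $110-16\delta=30+m$ is not missing, and it suffices to represent 35. The values of $u'+J$ are those of
$$
k+X^2+aX+2Y^2+bY+5Z^2,\qquad a\in\{0,1\},\ b\in\{0,1,2\}.
$$
If $b$ is even, $K$ contains $J\perp\langle\Delta\rangle$ with $\Delta<20$. If $b=1$, then $2Y^2+Y$ runs over the triangular numbers. The integers $30,\dots,34$ are then obtained as
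\begin{align*}
&9+21,\ \ 16+15,\ \ 4+28,\ \ 28+5,\ \ 1+28+5&&(a=0),\\
&2+28,\ \ 30+1,\ \ 12+15+5,\ \ 28+5,\ \ 6+28&&(a=1).
\end{align*}
Since $1\le k\le5$, the number 35 is represented.

Finally let $J=[1,2,2,1,0,0]$. The values of $u'+J$ are those of $k+R$, where
$$
R=X^2+aX+2Y^2+YZ+2Z^2+b(Y-Z),\qquad a,b\in\{0,1\}.
$$
If $b=0$, then $K$ contains $J\perp\langle\Delta\rangle$ with $\Delta=\delta=k$ or $\Delta=4\delta=4k-1$. For $s=0$ this gives 290, by \eqref{eqtwo}. For $s=2$ it gives 35 and 110.

Let $b=1$. The part of $R$ in $Y$ and $Z$ takes the values $6,8,10,11,13,25,26,28$, but not 2 or 4. Hence $R$ takes all values from 10 to 14 and from 25 to 34, except possibly 29 when $a=1$. For $s=2$ we obtain both 15 and 35. For $s=0$ we obtain 35 unless $a=1$ and $k=6$. That case cannot occur, because $R$ would have to take the value $Q(u')-k=4$.
\end{proof}

\begin{thm}\label{thmz}
There is an absolute constant $C$ with the following property. Let $L$ be a normalized $\z$-lattice of rank at least $4$ whose conductor $c>C$ is a power of a prime $p$. Then $L$ is regular if and only if it contains a regular ternary lattice $T$ such that
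\begin{enumerate}[(i)]
\item $Q(L_p)=Q(T_p)\cup c\z_p$;
\item $T\cap L(c)$, scaled by $1/c$, is a $p$-core $J$ from Table \ref{table};
\item $L$ represents $cn$ for each test number $n$ of $J$.
\end{enumerate}
If $L$ is new regular, it is generated by $T$ and at most two vectors with values as in {\rm(iii)}. One vector suffices if $p=2$ or $13$. Consequently, among the normalized new regular $\z$-lattices of rank at least $4$ with prime power conductor, all but finitely many have rank $4$ or $5$.
\end{thm}

\begin{proof}
The conditions are necessary by Proposition \ref{propsection} and Lemma \ref{lemcores}. Conversely, by (ii), (iii) and the 290-theorem, $L(c)$ represents all positive multiples of $c$. By (i) and (ii), every other integer locally represented by $L$ is locally represented by $T$. It is then represented by $T$, since $T$ is regular.

Now let $L$ be new regular, with $c=p^e$ and with $T$ as in Proposition \ref{propsection}. Choose $u\in L$ with $Q(u)=cn_1$. We check the hypotheses of Proposition \ref{propone}. By Proposition \ref{propsection}(iv), $Q(u_T)$ has order at least $e-O(1)$. Since $T_p$ is anisotropic and $e$ is large, $u_T\in T_p$. Hence $u^\perp\in L_p$.

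If $p$ is odd, both $u_T+u^\perp$ and $u_T-u^\perp$ lie in $L_p(e)$. This set is a lattice by Lemma \ref{lemwatson}, so $Q(u_T)\in c\z_p$.

If $p=2$, take a missing element $\nu$ of order $e-1$. By (i), $\nu\notin Q(L_2)$. Suppose that $\ord_2Q(u^\perp)\le e+1$, and choose $\xi\in\z_2$ such that $Q(\xi u^\perp)$ has order $e$ or $e+1$. Then $\nu-Q(\xi u^\perp)$ has order $e-1$ and is not missing, so it lies in $Q(T_2)$. This gives $\nu\in Q(L_2)$, a contradiction. Hence $Q(u^\perp)\in4c\z_2$, and $Q(u_T)\in c\z_2$.

Thus, after scaling by $1/c$, Proposition \ref{propone} applies to $(T\cap L(c))+\z u$. If this lattice omits a test number $n$, choose $u'\in L$ with $Q(u')=cn$. Otherwise put $u'=0$. By the 290-theorem, $(T\cap L(c))+\z u+\z u'$ represents all positive multiples of $c$. So $T+\z u+\z u'$ has the same values as $L$, and it equals $L$ because $L$ is new. The last assertion follows from Lemma \ref{lemfinite}.
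\end{proof}

The bound 5 cannot be lowered. The lattices $\langle1,2,5,5^{2r+1},11\cdot5^{2r}\rangle$ are new regular \cite[Section 4]{K}, and their conductors are $5^{2r}$.

\end{document}
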